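\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\allowdisplaybreaks

\title{Sharp Parameter Ranges and the Optimal Rate of the\\ Row-Stochastic Method FRSD Over Directed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The FRSD method of Ghaderyan, Aybat, Aguiar and Pereira minimizes an average of smooth, strongly convex functions over a directed graph. It uses row-stochastic weights and broadcasts no gradient tracker. We determine for which parameters it converges, and how fast. Two inequalities per node, which do not involve the mixing rate, guarantee linear convergence on every strongly connected digraph, and neither can be relaxed. In particular, the variant FRSD-CS, whose analysis was left open, converges with step sizes chosen from local data. A second sharp range, expressed through the contraction factor of the weights, allows any momentum parameter. For lazy weights, these two ranges make up the whole worst-case stability region up to absolute constants, and we find the worst-case rate in both. The best rate is $1-\Theta(\gamma/\hat\kappa)$, where $\gamma$ is the spectral gap and $\hat\kappa$ is the condition number of the Perron-weighted costs. It is attained without knowing $\gamma$.
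\end{abstract}

\section{Introduction}
Many learning, estimation and control tasks are shared among agents that hold private data and talk only to their neighbors. A standard model is
\begin{equation}\label{eq:prob}
x^*=\operatorname*{argmin}_{x\in\R^p}\ \frac1n\sum_{i=1}^n f_i(x),
\end{equation}
where only agent $i$ knows $f_i$. We review the smooth, strongly convex case, first for undirected and then for directed networks.

Over undirected networks, EXTRA~\cite{extra} converges linearly with a constant step size, NIDS~\cite{nids} does so with step sizes that do not depend on the network, and the optimal complexity is known~\cite{scaman,kovalev}. These results use symmetric weights. With non-symmetric weights, EXTRA can diverge for every step size, even if the Perron vector is known~\cite{diffusion}.

Over directed networks, Push-DIGing~\cite{diging}, Push-Pull~\cite{pushpull} and the accelerated method of~\cite{apd} converge linearly. They need column-stochastic weights, so each node must know its out-degree. Row-stochastic weights suffice for the method of Xi et al.~\cite{xi} and for FROST~\cite{frost}; see~\cite{liang} for near-optimal results in the nonconvex stochastic case. All these methods broadcast a gradient tracker besides the decision vector, and their guarantees require parameters adapted to the mixing rate. FRSD~\cite{frsd} dispenses with the tracker. The main theorem of~\cite{frsd} asserts linear convergence for step sizes below an implicitly defined threshold.

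FRSD is a discrete-time relative of the proportional-integral dynamics of Kia, Cort\'es and Mart\'inez~\cite{kia}. For such dynamics on balanced digraphs, Li, Chesi and Hong~\cite{lch} obtained local sufficient conditions from a passivity inequality at each node, and~\cite{lsl} treats an Euler discretization in the same way. Sundararajan, Van Scoy and Lessard~\cite{svl} certify rates on balanced digraphs with a given contraction factor by a semidefinite program.

\textit{Contributions:} We replace the main theorem of~\cite{frsd} by explicit statements with matching converses.
\begin{enumerate}
\item Theorem~\ref{thm:local} proves linear convergence under two inequalities per node in which the mixing rate does not appear. As a consequence, FRSD-CS converges on every strongly connected digraph with step sizes $\alpha_i\le 2r_{ii}/(L_i+\mu_i)$ and momentum $\beta\le\min_i\mu_i$. Here $r_{ii}$ is the weight that node $i$ gives itself, and $\mu_i,L_i$ bound the curvature of $f_i$. We know of no earlier guarantee of this kind for a row-stochastic method.
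\item Theorem~\ref{thm:spec} gives, for every $\beta>0$, an explicit step-size threshold in terms of the contraction factor of the weights.
\item Theorem~\ref{thm:sharp} shows that both ranges are exact, apart from their boundaries.
\item Theorem~\ref{thm:rate} shows that, for lazy weights and up to absolute constants, there is no third range, and it gives the worst-case rate in the two ranges. The best tuning has rate $1-\Theta(\gamma/\hat\kappa)$. Thus no choice of the momentum parameter gives FRSD the square-root dependence on the condition number that accelerated methods have.
\end{enumerate}
The convergence results apply to the algorithm as published. The converses are stated for its limiting form, in which the Perron vector has been learned.

\textit{Notation:} We write $\norm\cdot$ for the Euclidean norm and $\ii$ for the imaginary unit. Matrices in $\R^{n\times n}$ act blockwise on $\bm x=(x_1,\dots,x_n)\in(\R^p)^n$. A superscript $+$ marks the next iterate. A sequence converges \emph{with rate} $\rho<1$ if $\limsup_k\norm{x_i(k)-x^*}^{1/k}\le\rho$ for all $i$. The letter $K$ denotes constants that may change from line to line and do not depend on the initial state.

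\section{Description, Comparison and Error Dynamics of FRSD}
\begin{assumption}\label{a1}
The digraph has $n\ge2$ nodes and is strongly connected. The matrix $R=[r_{ij}]$ is row-stochastic, and $r_{ij}>0$ exactly when $j=i$ or $j$ sends to $i$.
\end{assumption}
\begin{assumption}\label{a2}
Each $f_i$ is $L_i$-smooth and $\mu_i$-strongly convex, with $0<\mu_i\le L_i$.
\end{assumption}
Both assumptions are in force throughout.

\begin{defn}
Let $\pi>0$ be the stationary distribution of $R$, and let
\[
\norm{\bm x}_\pi^2=\sum_i\pi_i\norm{x_i}^2,\qquad \cD(\bm x)=\frac12\sum_{i,j}\pi_ir_{ij}\norm{x_i-x_j}^2 .
\]
On the $R$-invariant subspace $\{\sum_i\pi_ix_i=0\}$, the \emph{contraction factor} $\sigma$ is the maximum of $\norm{R\bm x}_\pi/\norm{\bm x}_\pi$, and the \emph{spectral gap} $\gamma>0$ is the minimum of $\cD(\bm x)/\norm{\bm x}_\pi^2$. Put
\[
\hat\mu=\min_i\mu_i/\pi_i,\qquad \hat L=\max_iL_i/\pi_i,\qquad \hat\kappa=\hat L/\hat\mu .
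\]
\end{defn}
With common constants $\mu$ and $L$, as in~\cite{frsd}, we have $\hat\kappa=(L/\mu)\,\pi_{\max}/\pi_{\min}$.

\subsection{FRSD Algorithm}
Node $i$ starts from any $x_i(0)$, from $y_i(0)=0$, and from $v_i(0)$ equal to the $i$-th unit vector of $\R^n$. With $e_i(k)=x_i(k)-\sum_jr_{ij}x_j(k)$, it runs
\begin{equation}\label{eq:alg}
\begin{aligned}
x_i(k+1)&=x_i(k)-e_i(k)-\alpha_i(k)\big(\nabla f_i(x_i(k))+[v_i(k)]_i\,y_i(k)\big),\\
y_i(k+1)&=y_i(k)+\beta\,e_i(k+1),\qquad v_i(k+1)=\textstyle\sum_jr_{ij}v_j(k),
\end{aligned}
\end{equation}
where $\beta>0$. FRSD takes $\alpha_i(k)=\alpha/[v_i(k)]_i$, which tends to $\alpha_i=\alpha/\pi_i$. FRSD-CS takes constant steps $\alpha_i(k)=\alpha_i>0$; they are equal in~\cite{frsd}, but we let them differ. The \emph{exact-weight version} of either method starts from $v_i(0)=\pi$, so that $[v_i(k)]_i=\pi_i$ for all $k$.

\begin{defn}
The normalized parameters of node $i$ are
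\[
m_i=\alpha_i\mu_i,\qquad \tau_i=\alpha_iL_i,\qquad c_i=\alpha_i\beta\pi_i,\qquad b_i=1-r_{ii}\in(0,1).
\]
\end{defn}
For FRSD, $c_i=\alpha\beta$ and $\alpha\hat\mu\le m_i\le\tau_i\le\alpha\hat L$.

\subsection{Related Results}
Theorems 1 and 2 of the arXiv version of~\cite{frsd} assume $\alpha<\bar\alpha$. The threshold $\bar\alpha$ itself depends on $\alpha\beta$, through a contraction factor $\sigma_C$ of $C=(1-\alpha\beta)I+\alpha\beta R$. As stated, this hypothesis cannot be met. In the notation of that paper, the second term in the definition of $\bar\alpha$ and the constraint on $\delta_2$ give
\[
\alpha\beta\,\kappa_1\kappa_2\,|\!|\!|R|\!|\!|\;|\!|\!|I-R|\!|\!|<(1-\sigma_R)(1-\sigma_C).
\]
Let $\lambda\ne1$ be an eigenvalue of $R$. Since $\kappa_1\kappa_2\ge1$, the left side is at least $\alpha\beta|1-\lambda|$. Since $\sigma_C\ge|1-\alpha\beta(1-\lambda)|$, the right side is at most $\alpha\beta|1-\lambda|$. Fixing $\alpha\beta\in(0,1)$ and taking $\alpha$ small does not repair this in general, by Theorem~\ref{thm:sharp}(b). We therefore use no result from~\cite{frsd}.

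We do borrow several ideas. Summing one dissipation inequality per node, by means of Lemma~\ref{lem:graph}(a), follows~\cite{lch}. Lemma~\ref{lem:node} uses a multiplier of Zames--Falb type~\cite{zf,lrp}, and the continuation in Theorem~\ref{thm:local} follows the homotopy idea of~\cite{mr}. Lemma~\ref{lem:circle} is a circle criterion, close in spirit to~\cite{svl}. What is new is the storage function in Lemma~\ref{lem:lyap}, the explicit multiplier that reaches the exact boundary, and the resulting tight bounds.

\subsection{Error Dynamics}
Translate coordinates so that $x^*=0$. Put $y_i(-1)=-\beta e_i(0)$ and
\[
g_i(x)=\alpha_i\big(\nabla f_i(x)-\nabla f_i(0)\big),\qquad u_i(k)=\alpha_i\big(\pi_iy_i(k-1)+\nabla f_i(0)\big).
\]
Because $\sum_i\pi_ie_i=0$ and $\sum_i\nabla f_i(0)=0$, the state $\bm s=(\bm x,\bm u)$ stays in
\[
\cH=\Big\{(\bm x,\bm u):\sum_iu_i/\alpha_i=0\Big\}.
\]
The exact-weight version is the iteration $\bm s^+=\Phi(\bm s)$ on $\cH$ given by
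\begin{equation}\label{eq:Phi}
x_i^+=x_i-(1+c_i)e_i-u_i-g_i(x_i),\qquad u_i^+=u_i+c_ie_i .
\end{equation}
The map $\Phi$ is Lipschitz and fixes $0$. We call it \emph{$\rho$-stable} if $\norm{\Phi^k(\bm s)}\le K\rho^k\norm{\bm s}$ for all $\bm s\in\cH$ and $k\ge0$. We call it \emph{stable} if this holds for some $\rho<1$.

\section{Main Results}
The first two lemmas reduce the problem to the stability of $\Phi$.

\begin{lemma}\label{lem:graph}
Let $\bm e=(I-R)\bm x$. Then
\begin{itemize}
\item[(a)] $\sum_i\pi_i\ip{x_i}{e_i}=\cD(\bm x)\ge\sum_i\pi_i\norm{e_i}^2/(2b_i)$;
\item[(b)] $\sigma^2\le1-2\gamma\min_ir_{ii}<1$;
\item[(c)] $|[v_i(k)]_i-\pi_i|\le\sigma^k$.
\end{itemize}
\end{lemma}
\begin{proof}
The equality in (a) follows from $\pi^\top R=\pi^\top$. The inequality follows from the Cauchy--Schwarz bound $\norm{e_i}^2\le b_i\sum_jr_{ij}\norm{x_i-x_j}^2$. For (b), use (a) in $\norm{R\bm x}_\pi^2=\norm{\bm x}_\pi^2-2\cD(\bm x)+\norm{\bm e}_\pi^2$. For (c), the difference is a diagonal entry of $R^k-\bm1\pi^\top$, whose $\pi$-norm is at most $\sigma^k$.
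\end{proof}

\begin{lemma}\label{lem:pert}
If $\Phi$ is $\rho$-stable with $\rho<1$, then \eqref{eq:alg} converges with rate $\max\{\rho,\sigma\}$.
\end{lemma}
\begin{proof}
Fix $\varrho$ with $\max\{\rho,\sigma\}<\varrho<1$. Since $[v_i(k)]_i>0$, Lemma~\ref{lem:graph}(c) gives
\[
\norm{\bm s(k+1)-\Phi(\bm s(k))}\le K\varrho^k(1+\norm{\bm s(k)}).
\]
Choose $N$ with $\norm{\Phi^N(\bm s)}\le\frac12\varrho^N\norm{\bm s}$ on $\cH$. As $\Phi$ is Lipschitz, there is $K_N$ such that
\[
\norm{\bm s(k+N)}\le\tfrac12\varrho^N\norm{\bm s(k)}+K_N\varrho^k(1+\norm{\bm s(k)})\le\tfrac34\varrho^N\norm{\bm s(k)}+K_N\varrho^k
\]
for all large $k$. Hence $\varrho^{-k}\norm{\bm s(k)}$ is bounded.
\end{proof}

Our local conditions are
\begin{align}
\tau_i+b_ic_i&<2r_{ii},\tag{A}\label{A}\\
b_ic_i(2-m_i)&<m_i(2b_i+m_i).\tag{B}\label{B}
\end{align}
Condition \eqref{A} can be written as $\tau_i+b_i(2+c_i)<2$. Under \eqref{A}, condition \eqref{B} holds whenever $c_i\le m_i$, and this is the case at all nodes exactly when $\beta\le\hat\mu$. We treat that case first. The key fact is that a combination of $x_i$ and $u_i$ is a running average of past gradients, at which we can evaluate a conjugate function.

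\begin{lemma}\label{lem:lyap}
Suppose that $\beta\le\hat\mu$ and that \eqref{A} holds at every node. Put
\begin{equation}\label{eq:delta}
\theta=\frac13\min_i(2r_{ii}-\tau_i-b_ic_i),\qquad
\delta=\frac\theta2\min\Big\{\min_i\frac{c_i}{1+c_i},\ \frac{\beta\gamma}{\hat L}\Big\}.
\end{equation}
Then $\Phi$ is $\sqrt{1-\delta}$-stable.
\end{lemma}
\begin{proof}
Fix a node and drop its index. Put $a=1/(1+c)$, so that $1-a=ac<m$. Let $F$ satisfy $F(0)=0$ and $\nabla F(x)=g(x)-(1-a)x$. Then $F\ge0$ is strongly convex and $\tilde\tau$-smooth, where $\tilde\tau=\tau-1+a$. Its conjugate $F^*$ is $1/\tilde\tau$-strongly convex and lies between two positive multiples of $\norm\cdot^2$. Define
\[
\eta=-u-(1-a)x,\qquad d=\nabla F(x)-\eta,\qquad G=F(x)+F^*(\eta)-\ip x\eta .
\]
Equation~\eqref{eq:Phi} becomes
\[
x^+=x-e/a-d,\qquad \eta^+=a\eta+(1-a)\nabla F(x).
\]
We have $F^*(\nabla F(x))-F^*(\eta)=\ip xd-G$. Strong convexity of $F^*$ gives $G\ge\norm d^2/(2\tilde\tau)$, and also
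\[
\frac{F^*(\eta^+)-F^*(\eta)}c\le a\ip xd-aG-\frac{a^2}{2\tilde\tau}\norm d^2 .
\]
Therefore $V=\frac a2\norm x^2+\frac1cF^*(\eta)$ satisfies
\[
V^+-V\le-\ip xe-\theta aG+\frac a2\Big(\norm{e/a+d}^2-\frac{1+a-\theta}{\tilde\tau}\norm d^2\Big).
\]
Since $2-\theta-\tau>0$, we may maximize the last term over $d$. It is at most
\[
\frac{1+a-\theta}{2a(2-\theta-\tau)}\norm e^2\le\frac{2+c}{2(2-\theta-\tau)}\norm e^2\le\frac{1-\theta}{2b}\norm e^2,
\]
because $(1-\theta)(2-\theta-\tau)\ge2-\tau-3\theta\ge b(2+c)$. Let $S=\sum_i\pi_iV_i$, which is comparable to $\norm{\bm s}^2$. By Lemma~\ref{lem:graph}(a),
\begin{equation}\label{eq:descent}
S^+\le S-\theta\Big(\cD(\bm x)+\sum_i\pi_ia_iG_i\Big).
\end{equation}

It remains to bound $S$ by the dissipation. Let $\bar x=\sum_j\pi_jx_j$. At each node,
\[
-\ip x\eta=-\ip{x-\bar x}\eta+\ip{\bar x}u+(1-a)\ip{\bar x}x .
\]
The Fenchel--Young inequality gives $\ip{x-\bar x}\eta\le\frac12F^*(\eta)+\tilde\tau\norm{x-\bar x}^2$. Also $2\ip{\bar x}x\ge\norm x^2-\norm{x-\bar x}^2$. Dropping $F(x)\ge0$, we obtain
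\[
G\ge\tfrac c2V-\tau\norm{x-\bar x}^2+\ip{\bar x}u .
\]
Multiply by $\pi_i/c_i=1/(\alpha_i\beta)$ and sum over $i$. The last terms cancel because $\bm s\in\cH$. Hence
\[
\frac S2\le\sum_i\frac{\pi_i}{c_i}G_i+\frac1\beta\sum_iL_i\norm{x_i-\bar x}^2
\le\max_i\frac1{a_ic_i}\sum_i\pi_ia_iG_i+\frac{\hat L}{\beta\gamma}\cD(\bm x).
\]
Together with \eqref{eq:descent}, this gives $S^+\le(1-\delta)S$.
\end{proof}

To reach all of \eqref{B} we work in the frequency domain. For $x\in\ell_2(\mathbb Z;\R^p)$, write $\hat x(z)=\sum_kx(k)z^{-k}$ on the circle $z=\exp(\ii\vartheta)$. Given $c>0$, put
\[
\phi(z)=\frac{(1+c)z-1}{z-1}=1+\frac c2-\frac{\ii c}2\cot\frac\vartheta2,\qquad \psi=\frac1\phi .
\]
The function $\psi$ is bounded on the circle.

\begin{lemma}\label{lem:node}
Let $b,c>0$ and $0<m\le\tau$ satisfy $\tau+b(2+c)<2$ and $bc(2-m)<m(2b+m)$. Let $g$ be the gradient of an $m$-strongly convex, $\tau$-smooth function, with $g(0)=0$. For $x\in\ell_2(\mathbb Z;\R^p)$, let $\hat g$ be the transform of $g(x(k))$, and define $e^\circ$ by $\hat e^\circ=-\psi\big((z-1)\hat x+\hat g\big)$. Then
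\[
2b\ip x{e^\circ}_{\ell_2}\le\norm{e^\circ}_{\ell_2}^2 .
\]
\end{lemma}
\begin{proof}
\emph{Step 1: reduction to equality.} Decreasing $m$ and increasing $\tau$ only enlarges the class of functions. We may thus assume
\begin{equation}\label{eq:corner}
\tau+b(2+c)=2,\qquad bc(2-m)=m(2b+m),\qquad \Delta:=\tau-m>0,\qquad m>0.
\end{equation}
Then $\Delta=4(1-b-m)/(2-m)$, so $m<1$. Also $c\ge m$ and $2bc\ge m^2$.

\emph{Step 2: a quadratic form.} Let $\omega=(z-1)\hat x+\hat g$. By Parseval's identity,
\begin{equation}\label{eq:parseval}
\norm{e^\circ}_{\ell_2}^2-2b\ip x{e^\circ}_{\ell_2}=\frac1{2\pi}\int_{-\pi}^{\pi}|\psi|^2\,\Omega\,d\vartheta,\qquad
\Omega=\norm\omega^2+2b\re(\bar\phi\,\hat x^*\omega).
\end{equation}
Put $\xi=g(x)-mx$ and $\zeta=\tau x-g(x)$. Then $\Delta\hat x=\hat\xi+\hat\zeta$ and $\Delta\omega=(z-1+\tau)\hat\xi+(z-1+m)\hat\zeta$, so
\[
\Delta^2\Omega=Q_\tau\norm{\hat\xi}^2+Q_m\norm{\hat\zeta}^2+\Delta\re(H\hat\zeta^*\hat\xi),
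\]
where
\begin{align*}
Q_h&=|z-1+h|^2+2b\re[\bar\phi(z-1+h)]\\
&=\big[h(2b+h)-bc(2-h)\big]\cos^2\tfrac\vartheta2+(2-h)\big[2-h-b(2+c)\big]\sin^2\tfrac\vartheta2,\\
\Delta H&=2(z-1+\tau)(\bar z-1+m)+2b\big[\bar\phi(z-1+\tau)+\phi(\bar z-1+m)\big]\\
&=Q_\tau+Q_m-\Delta^2+\ii\Delta\big(bc\cot\tfrac\vartheta2-2\sin\vartheta\big).
\end{align*}
By \eqref{eq:corner}, these simplify to
\[
Q_\tau=\Delta(2+m)\cos^2\tfrac\vartheta2,\qquad Q_m=\Delta(2-m)\sin^2\tfrac\vartheta2,\qquad
H=2b\bar\phi+m(1+\cos\vartheta)-2\ii\sin\vartheta .
\]
The arithmetic--geometric mean inequality now gives
\begin{equation}\label{eq:slack}
\Delta\Omega\ge\re(\tilde H\hat\zeta^*\hat\xi)\qquad\text{whenever}\qquad|H-\tilde H|^2\le(4-m^2)\sin^2\vartheta .
\end{equation}

\emph{Step 3: the multiplier.} Put
\[
a=\frac1{1+c},\qquad \lambda=\frac{1+a^2}{1-a^2},\qquad \epsilon=\frac{m\lambda}2,\qquad B=\frac{1+az}{z+a},\qquad E=|z+a|^2 .
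\]
Since $\lambda\le1+1/c$ and $m\le\min\{1,c\}$, we have $0<\epsilon\le1$. Choose
\[
\tilde H=2b\bar\phi+m(1+\re B+\ii\epsilon\im B).
\]
We have $\cos\vartheta-\re B=-2a\sin^2\vartheta/E$ and $\im B=-(1-a^2)\sin\vartheta/E$. Hence
\[
|H-\tilde H|^2=\sin^2\vartheta\Big[4-\frac{2m^2(1+a^2)}E+m^2\,\frac{4a^2\sin^2\vartheta+\epsilon^2(1-a^2)^2}{E^2}\Big].
\]
Since $4a^2\sin^2\vartheta+(1-a^2)^2=E\big(2(1+a^2)-E\big)$, the bracket is at most $4-m^2$. So \eqref{eq:slack} applies.

\emph{Step 4: its Fourier coefficients.} Let $Z=|\psi|^2\tilde H$ and $X=(1+B)|\psi|^2$. Then
\[
Z(z)=2b\psi(z)+\tfrac m2\big[(1+\epsilon)X(z)+(1-\epsilon)X(1/z)\big],\qquad Z(1)=0,
\]
and
\[
X(z)=\frac{a^2(1+a)(z^2-1)(1-z)}{(z^2-a^2)(1-az)}
=\text{const}-\frac{a(1-a^2)}{2(z-a)}+\frac{a(1+a)^2}{2\lambda(z+a)}-\frac a{\lambda(1-az)} .
\]
Let a subscript $j$ denote the coefficient of $z^{-j}$. For $j\ge1$ we read off
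\[
\psi_j=-ca^{j+1},\qquad\psi_{-j}=0,\qquad X_{-j}=-a^{j+1}/\lambda,
\]
while $X_j=a^{j+1}/\lambda$ for odd $j$ and $X_j<0$ for even $j$. So $Z_{\pm j}\le0$ for even $j\ge2$. For odd $j$,
\[
Z_j=\big(\tfrac{m^2}2-2bc\big)a^{j+1}\le0,\qquad Z_{-j}=-\tfrac{m^2}2a^{j+1}\le0 .
\]
Since $Z(1)=0$, it follows that $Z=\sum_{j\ne0}|Z_j|(1-z^{-j})$, with summable coefficients. By \eqref{eq:parseval} and \eqref{eq:slack}, it suffices to prove, for every $j$, that
\begin{equation}\label{eq:zf}
\sum_k\ip{\xi(k)-\xi(k-j)}{\zeta(k)}\ge0 .
\end{equation}

\emph{Step 5: convexity.} We have $\xi=\nabla F(x)$ and $\zeta=\Delta x-\xi$ for a convex $\Delta$-smooth function $F$ with $F(0)=0$. For two points $x,x'$, such a function satisfies~\cite[Theorem~2.1.5]{nesterov}
\[
F(x')\ge F(x)+\ip\xi{x'-x}+\norm{\xi'-\xi}^2/(2\Delta).
\]
With $\Psi(x)=\Delta F(x)-\frac12\norm{\nabla F(x)}^2$, this reads $\Psi(x')-\Psi(x)\ge\ip\xi{\zeta'-\zeta}$. Take $x=x(k)$ and $x'=x(k+j)$, and sum over $k$. The left side sums to zero because $|\Psi(x)|\le K\norm x^2$. This gives \eqref{eq:zf}.
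\end{proof}

The last lemma serves for large $\beta$. Put $P(z)=z(z-1+c)$ and $D(z)=(1+c)z-1$.

\begin{lemma}\label{lem:circle}
Consider FRSD, and put $c=\alpha\beta$, $m=\alpha\hat\mu$ and $\tau=\alpha\hat L$. Suppose that $\tau\le1$, that $1-m<\rho<1$, and that
\begin{equation}\label{eq:circle}
\big|P(z)+\tfrac\tau2(z-1)\big|>\sigma|D(z)|+\tfrac\tau2|z-1|\qquad\text{for all }|z|\ge\rho .
\end{equation}
Then $\Phi$ is $\rho$-stable.
\end{lemma}
\begin{proof}
Let $h=(\tau+m)/2$ and write $g_i(x_i)=hx_i+w_i$. Then $\norm{\bm w}_\pi\le\frac{\tau-m}2\norm{\bm x}_\pi$. View \eqref{eq:Phi} as a linear system with input $-\bm w$ and output $\bm x$. Since $\sum_i\pi_iu_i=0$, it splits $\pi$-orthogonally into a consensus part and a mean-zero part.

The consensus part has eigenvalue $1-h$ and transfer function $(z-1+h)^{-1}$. For $|z|\ge\rho$ we have $|z-1+h|>\frac{\tau-m}2$.

The mean-zero part has transfer function $(z-1)M(z)^{-1}$, where
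\[
M(z)=\big(P(z)+h(z-1)\big)I-D(z)R,
\]
and its eigenvalues are points at which $M$ is singular. By \eqref{eq:circle}, the least singular value of $M(z)$ on mean-zero vectors exceeds $\frac{\tau-m}2|z-1|$ for $|z|\ge\rho$.

Hence all eigenvalues have modulus less than $\rho$. On $|z|=\rho$, the norm of the transfer function times $\frac{\tau-m}2$ is at most some $\nu<1$. Let $T_N^2=\sum_{k\le N}\rho^{-2k}\norm{\bm x(k)}_\pi^2$. Parseval's identity and causality give $T_N\le K\norm{\bm s(0)}+\nu T_N$ for all $N$. This bounds $\rho^{-k}\bm x(k)$, and the first equation of \eqref{eq:Phi} then bounds $\rho^{-k}\bm u(k)$.
\end{proof}

We can now prove the convergence theorems.

\begin{theorem}\label{thm:local}
If \eqref{A} and \eqref{B} hold at every node, then FRSD and FRSD-CS converge linearly to $x^*$. If in addition $\beta\le\hat\mu$, they converge with rate $\max\{\sigma,\sqrt{1-\delta}\}$, where $\delta$ is given by \eqref{eq:delta}.
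\end{theorem}
\begin{proof}
The second claim follows from Lemmas~\ref{lem:pert} and~\ref{lem:lyap}. For the first, keep the $\alpha_i$ fixed and let $\Phi_t$ be the map \eqref{eq:Phi} with momentum $t\in[\beta_0,\beta]$, where $\beta_0=\min\{\beta,\hat\mu\}$. The space $\cH$ does not depend on $t$, and $\Phi_{\beta_0}$ is stable by Lemma~\ref{lem:lyap}. The conditions are strict and persist when $\beta$ decreases. So there are $b_i'>b_i$ such that $(b_i',c_i,m_i,\tau_i)$ satisfies the hypotheses of Lemma~\ref{lem:node} for all these $t$. Below, $K$ does not depend on $t$.

\emph{An a priori bound.} Suppose that $\Phi_t$ is stable. Extend a trajectory by zero to $k<0$; it then lies in $\ell_2$. Transforming \eqref{eq:Phi} and eliminating $\hat u_i$ gives
\[
\hat e_i=\hat e_i^\circ+\frac{z\big((z-1)x_i(0)-u_i(0)\big)}{(1+c_i)z-1},
\]
where $e_i^\circ$ is built from $x_i$ as in Lemma~\ref{lem:node}. Thus $\norm{e_i-e_i^\circ}_{\ell_2}\le K\norm{\bm s(0)}$. Lemmas~\ref{lem:graph}(a) and~\ref{lem:node} yield
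\[
\sum_i\frac{\pi_i}{2b_i}\norm{e_i}_{\ell_2}^2\le\sum_i\pi_i\ip{x_i}{e_i}_{\ell_2}
\le\sum_i\frac{\pi_i}{2b_i'}\norm{e_i^\circ}_{\ell_2}^2+K\norm{\bm s(0)}\,\norm{\bm x}_{\ell_2}.
\]
Since $b_i'>b_i$, we conclude that
\begin{equation}\label{eq:ebound}
\norm{\bm e}_{\ell_2}^2\le K\norm{\bm s(0)}\big(\norm{\bm x}_{\ell_2}+\norm{\bm s(0)}\big).
\end{equation}

Next let $\tilde x=\sum_iw_ix_i$, with weights $w_i$ proportional to $1/\alpha_i$ and summing to one. Strong connectivity gives $\norm{x_i-\tilde x}\le K\norm{\bm e}$ at each time. Since $\sum_iw_iu_i=0$,
\[
\Big\lVert\tilde x^+-\Big(\tilde x-\sum_iw_ig_i(\tilde x)\Big)\Big\rVert\le K\norm{\bm e}.
\]
The map $x\mapsto x-\sum_iw_ig_i(x)$ fixes $0$ and is a strict contraction, because $0<m_i\le\tau_i<2$. Hence $\norm{\bm x}_{\ell_2}\le K(\norm{\bm e}_{\ell_2}+\norm{\bm s(0)})$. With \eqref{eq:ebound}, this gives $\norm{\bm x}_{\ell_2}\le K\norm{\bm s(0)}$. The first equation of \eqref{eq:Phi} bounds $\bm u$ in the same way. Thus
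\[
W(\bm s):=\sum_{k\ge0}\norm{\Phi_t^k(\bm s)}^2\le K\norm{\bm s}^2\qquad\text{on }\cH .
\]

\emph{Continuation.} We have $W(\Phi_t(\bm s))=W(\bm s)-\norm{\bm s}^2\le(1-1/K)W(\bm s)$. So there is an $N$, independent of $t$, such that $\norm{\Phi_t^N(\bm s)}\le\norm{\bm s}/4$ whenever $\Phi_t$ is stable. The maps $\Phi_t$ are uniformly Lipschitz, and $\norm{\Phi_t(\bm s)-\Phi_{t'}(\bm s)}\le K|t-t'|\,\norm{\bm s}$. Hence $\norm{\Phi_{t'}^N(\bm s)}\le\norm{\bm s}/2$ for all $t'\in[\beta_0,\beta]$ within a fixed distance of $t$, and each such $\Phi_{t'}$ is stable. Finitely many steps lead from $\beta_0$ to $\beta$, and Lemma~\ref{lem:pert} completes the proof.
\end{proof}

\begin{corollary}
FRSD-CS converges linearly on every strongly connected digraph if $\beta\le\min_i\mu_i$ and $\alpha_i\le2r_{ii}/(L_i+\mu_i)$ for all $i$.
\end{corollary}
\begin{proof}
We have $\beta\le\hat\mu$ and $\tau_i+b_ic_i<\alpha_i(L_i+\mu_i)\le2r_{ii}$.
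\end{proof}

\begin{theorem}\label{thm:spec}
For every $\beta>0$, FRSD converges linearly to $x^*$ if
\begin{equation}\label{eq:astar}
0<\alpha<\alpha^\star:=\frac{1-\sigma}{\hat L+\beta(1+\sigma)/2}.
\end{equation}
If $4\alpha(\hat L+\beta)\le1-\sigma$, it converges with rate $1-\frac\alpha2\min\{\hat\mu,\beta\}$.
\end{theorem}
\begin{proof}
We verify \eqref{eq:circle} and apply Lemmas~\ref{lem:circle} and~\ref{lem:pert}. Put $U_0=1+c/2$. Condition \eqref{eq:astar} says that $\tau<1-c/2-\sigma U_0$.

At $z=1$, the inequality in \eqref{eq:circle} is $c>\sigma c$. For $|z|=1$ with $z\ne1$, put $U=|\phi(z)|\ge U_0$ and $Y=P(z)/(z-1)$. Then $|Y|^2=U^2-2c$ and $\re Y=\cos\vartheta+c/2$. Therefore
\[
|Y+\tfrac\tau2|^2-(\sigma U+\tfrac\tau2)^2\ge\Gamma(U):=(1-\sigma^2)U^2-2c-\tau(1-\tfrac c2+\sigma U).
\]
Now $\Gamma(U_0)=(1-\frac c2+\sigma U_0)(1-\frac c2-\sigma U_0-\tau)>0$, and $\Gamma$ increases on $[U_0,\infty)$ because $\tau<1-\sigma$. So the inequality in \eqref{eq:circle} holds on the unit circle.

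The quadratic $P(z)+\frac\tau2(z-1)$ is positive at $\pm1$ and negative at $0$, so its roots lie in $(-1,1)$. The ratio of the right side of \eqref{eq:circle} to the left side is thus subharmonic outside the unit disc, and it vanishes at infinity. By the maximum principle and continuity, \eqref{eq:circle} holds for all $\rho<1$ close enough to $1$.

For the second claim, let $\rho=1-\frac12\min\{m,c\}$, which exceeds $\sigma$. For $|z|\ge\rho$, the number $w=z-1+c$ satisfies $|w|\ge c/2$. Hence
\[
|z-1|\le3|w|,\qquad |D(z)|=|w+c(z-1)|\le(1+3c)|w|,\qquad |P(z)|\ge(1-c/2)|w| .
\]
Since $4(\tau+c)\le1-\sigma$, we get $|P(z)|>\sigma|D(z)|+\tau|z-1|$, which implies \eqref{eq:circle}.
\end{proof}

\section{Worst-Case Instances}
All examples in this section use the exact-weight version, $p=1$, and the costs $f_i(x)=h_ix^2/(2\alpha_i)+l_ix$ with $\sum_il_i=0$. Then $g_i(x)=h_ix$ and $\Phi$ is linear. By choosing $\bm x(0)$ and the $l_i$, we can start from any state in $\cH$. An eigenvalue $z$ of $\Phi$ therefore gives a run with $\limsup_k\norm{\bm x(k)}^{1/k}=|z|$. If $|z|>1$, we say that the method \emph{diverges} on the instance.

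If $h_i\equiv h$ and $c_i\equiv c$, then $1-h$ is an eigenvalue of $\Phi$. So is each root of
\begin{equation}\label{eq:chi}
\chi(z)=(z-1)(z-1+h)+\ell\big((1+c)z-1\big),
\end{equation}
for every nonzero eigenvalue $\ell$ of $I-R$. In particular,
\begin{equation}\label{eq:minus}
\text{if $\ell$ is real and } h+\ell(1+c/2)>2,\text{ then $\chi$ has a root below $-1$},
\end{equation}
because $\chi(-1)<0$. For $0<\ell<2$, let $R_\ell$ be the symmetric two-node matrix with off-diagonal entries $\ell/2$. It has spectral gap $\ell$ and contraction factor $|1-\ell|$, and $\ell$ is an eigenvalue of $I-R_\ell$.

\begin{theorem}\label{thm:sharp}
\begin{itemize}
\item[(a)] Let $r\in(0,1)$, $b=1-r$, $0<m\le\tau$ and $c>0$. Suppose that $\tau+bc>2r$ or $bc(2-m)>m(2b+m)$. Then the method diverges on some directed cycle with $r_{ii}=r$ and $(m_i,\tau_i,c_i)=(m,\tau,c)$ at every node.
\item[(b)] For all $\sigma\in[0,1)$, $0<\hat\mu\le\hat L$, $\beta>0$ and $\alpha>\alpha^\star$, FRSD diverges on a two-node instance with these constants.
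\end{itemize}
\end{theorem}
\begin{proof}
For (b), apply \eqref{eq:minus} to $R_{1+\sigma}$ with $h=\alpha\hat L$. For the first case of (a), apply it to $R_{2b}$ with $h=\tau$.

In the second case, take $h=m$ and the directed $n$-cycle with self-weights $r$. Then $\ell=b(1-\exp(\ii\vartheta))$ with $\vartheta=2\pi/n$ is an eigenvalue of $I-R$. For small $\ell$, one root of \eqref{eq:chi} is
\[
z=1-\frac cm\,\ell+\Big(\frac{c(1+c)}{m^2}-\frac{c^2}{m^3}\Big)\ell^2+O(|\ell|^3).
\]
Substituting $\ell=-\ii b\vartheta+b\vartheta^2/2+O(\vartheta^3)$ gives
\[
|z|^2=1+\frac{bc}{m^3}\big[bc(2-m)-m(2b+m)\big]\vartheta^2+O(\vartheta^3),
\]
which exceeds $1$ for large $n$.
\end{proof}

Theorem~\ref{thm:sharp} leaves open whether a user who knows the spectral gap can do better by leaving both ranges. We answer this for lazy matrices, meaning that $r_{ii}\ge\frac12$ for all $i$. Any $R$ becomes lazy when replaced by $(I+R)/2$, which halves the gap.

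For $0<\hat\mu\le\hat L$ and $0<\gamma\le1$, let $\cP$ be the class of instances in which $R$ is lazy with gap at least $\gamma$ and each $f_i/\pi_i$ is $\hat\mu$-strongly convex and $\hat L$-smooth. Put
\[
\delta^\star=\min\Big\{\alpha\hat\mu,\ \frac{\alpha\beta\gamma}{\gamma+\alpha\hat L}\Big\}.
\]

\begin{theorem}\label{thm:rate}
There is an absolute constant $C$ such that FRSD has the following properties on $\cP$.
\begin{itemize}
\item[(a)] If $\beta\le\hat\mu$ and $\alpha\hat L\le\frac12$, or if $\alpha(\hat L+\beta)\le\gamma/8$, it converges with rate $1-\delta^\star/72$ on every instance.
\item[(b)] For all $\alpha,\beta>0$, some instance has a run with $\limsup_k\norm{\bm x(k)}^{1/k}\ge1-4\delta^\star$.
\item[(c)] If $\beta\ge C\hat\mu$ and $\alpha(\hat L+\beta)\ge C\gamma$, or if $\alpha(\hat L+\beta/2)>1$, it diverges on some instance with at most four nodes.
\end{itemize}
Consequently, the choice $\alpha=1/(2\hat L)$, $\beta=\hat\mu$ has rate $1-\gamma/(216\hat\kappa)$, and no choice has a worst-case rate below $1-4C\gamma/\hat\kappa$.
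\end{theorem}
\begin{proof}
Put $m=\alpha\hat\mu$, $\tau=\alpha\hat L$ and $c=\alpha\beta$.

(a) Lemma~\ref{lem:graph}(b) gives $\sigma\le1-\gamma/2$. In the first case, $\theta\ge\frac1{12}$ and $c\le\frac12$, so $\delta\ge\delta^\star/36$ in \eqref{eq:delta}. Also $\delta^\star\le\gamma$, so Theorem~\ref{thm:local} gives the claim. In the second case, apply Theorem~\ref{thm:spec} and use $\delta^\star\le\alpha\min\{\hat\mu,\beta\}$.

(b) Use $R_\gamma$. With $h=m$ there is the eigenvalue $1-m$. With $h=\tau$,
\[
\chi(1-w)=w^2-(\tau+\gamma+\gamma c)w+\gamma c .
\]
If the roots are real, the smaller one satisfies $0<w\le2\gamma c/(\tau+\gamma)$. Otherwise $(\tau+\gamma)^2<4\gamma c$, and the roots $z$ of $\chi$ satisfy
\[
|z|\ge|z|^2=1-\tau-\gamma>1-\frac{4\gamma c}{\tau+\gamma}.
\]
Since $\delta^\star=\min\{m,\gamma c/(\tau+\gamma)\}$, one of the two instances proves the claim.

(c) If $\tau+c/2>1$, apply \eqref{eq:minus} to $R_1$ with $h=\tau$. Now suppose that no $C$ works. Then there is a sequence of parameter values with
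\[
\tau+c/2\le1,\qquad c/m\to\infty,\qquad(\tau+c)/\gamma\to\infty,
\]
along which no four-node instance in $\cP$ diverges. We construct one that does.

Consider the cycle with $r_{i,i+1}=q_i$ and $r_{ii}=1-q_i$, indices modulo $4$, where $q_1\le q_2=q_3=q_4=q\le\frac12$. The flow $J=\pi_iq_i$ is the same for all $i$, so $\cD(\bm x)=\frac J2\sum_i|x_i-x_{i+1}|^2$. Each node is within two edges of node $1$. Hence, for mean-zero $\bm x$,
\[
\norm{\bm x}_\pi^2\le\frac Jq\sum_{j=2}^4|x_j-x_1|^2\le\frac{12}q\cD(\bm x).
\]
The instance thus belongs to $\cP$ if $q\ge12\gamma$ and all $h_i\in[m,\tau]$.

For $|z|>1$, the eigenvector equations reduce to $(z-1+h_i)x_i+q_i\phi(z)(x_i-x_{i+1})=0$. They have a nonzero solution if
\begin{equation}\label{eq:prod}
\prod_{i=1}^4\Big(1+\frac{z-1+h_i}{q_i\phi(z)}\Big)=1 .
\end{equation}
Put $z=1+\omega s$, where $\omega>0$ and $\omega/c\to0$. Locally uniformly in $s$,
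\[
\frac{z-1+h_i}{q_i\phi(z)}=\frac{\omega}{cq_i}\,s(\omega s+h_i)\,(1+o(1)).
\]
After passing to a subsequence, there are two cases.

\emph{Case 1: $c/\tau\to\infty$.} Then $c/\gamma\to\infty$ as well. Take
\[
q_1=q=\sqrt{c\max\{\tau,\gamma\}},\qquad\omega=\sqrt{cq},\qquad h_i=m .
\]
Equation~\eqref{eq:prod} tends to $(1+s^2)^4=1$. This has a root with $s^2=\ii-1$ and $\re s>0$.

\emph{Case 2: $c/\tau$ is bounded.} Then $\tau/\gamma\to\infty$. Let $\varepsilon\to0$ so slowly that $\varepsilon c/m\to\infty$ and $\varepsilon\tau/\gamma\to\infty$. Take
\[
\omega=\varepsilon c,\qquad q_1=\varepsilon^2c,\qquad q=\varepsilon\tau/2,\qquad h_1=m,\qquad h_2=h_3=h_4=\tau .
\]
Equation~\eqref{eq:prod} tends to $(1+s^2)(1+2s)^3=1$, that is,
\[
s\,(8s^4+12s^3+14s^2+13s+6)=0 .
\]
The first column of the Routh array of the quartic is $8,\ 12,\ \frac{16}3,\ -\frac12,\ 6$. So there is again a root with $\re s>0$.

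In both cases, eventually $q_1\le q$ and $12\gamma\le q\le\frac12$. By Hurwitz's theorem, \eqref{eq:prod} eventually has a solution with $\re s>0$, and hence with $|z|>1$. This contradiction proves (c).

Finally, the choice $\alpha=1/(2\hat L)$, $\beta=\hat\mu$ gives $\delta^\star\ge\gamma/(3\hat\kappa)$, so (a) yields the stated rate. By (c), any choice that converges on all of $\cP$ has $\beta<C\hat\mu$ or $\alpha\hat L<C\gamma$. In either case $\delta^\star\le C\gamma/\hat\kappa$, and (b) applies.
\end{proof}

\begin{remark}
The lower bounds do not depend on a skewed $\pi$. In the four-node example, perturb $q_1$ so that $\pi$ is rational. Replace node $i$ by $n_i\propto\pi_i$ copies, each with cost $f_i/n_i$. Let each copy keep weight $\frac12$ and spread weight $r_{ij}-\frac12\bm1_{\{i=j\}}$ evenly over the copies of $j$. The new matrix is lazy and doubly stochastic, its gap is at least $\min\{q/12,1/2\}$, and the unstable eigenvalue persists.
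\end{remark}

\section{Conclusion}
We found the exact worst-case parameter range of FRSD in two settings: when only node-level constants are given, and when only the contraction factor and the curvature bounds are given. For lazy weights these ranges exhaust the stability region up to absolute constants. The optimal rate is $1-\Theta(\gamma/\hat\kappa)$, and reaching it requires no knowledge of the spectral gap. We have not determined the stability region of an individual matrix, which can be larger, or the behavior on the boundaries of the two ranges. As in~\cite{frsd}, the rates are asymptotic, since the constant in front depends on the early values of the Perron estimates.

\begin{thebibliography}{99}
\bibitem{frsd} D.~Ghaderyan, N.~S. Aybat, A.~P. Aguiar, and F.~L. Pereira, ``A fast row-stochastic decentralized method for distributed optimization over directed graphs,'' arXiv:2112.13257.
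\bibitem{extra} W.~Shi, Q.~Ling, G.~Wu, and W.~Yin, ``EXTRA: An exact first-order algorithm for decentralized consensus optimization,'' \emph{SIAM J. Optim.}, vol.~25, no.~2, pp.~944--966, 2015.
\bibitem{nids} Z.~Li, W.~Shi, and M.~Yan, ``A decentralized proximal-gradient method with network independent step-sizes and separated convergence rates,'' arXiv:1704.07807.
\bibitem{scaman} K.~Scaman, F.~Bach, S.~Bubeck, Y.~T. Lee, and L.~Massouli\'e, ``Optimal algorithms for smooth and strongly convex distributed optimization in networks,'' arXiv:1702.08704.
\bibitem{kovalev} D.~Kovalev, A.~Salim, and P.~Richt\'arik, ``Optimal and practical algorithms for smooth and strongly convex decentralized optimization,'' arXiv:2006.11773.
\bibitem{diffusion} K.~Yuan, B.~Ying, X.~Zhao, and A.~H. Sayed, ``Exact diffusion for distributed optimization and learning, Part I: Algorithm development,'' arXiv:1702.05122.
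\bibitem{diging} A.~Nedi\'c, A.~Olshevsky, and W.~Shi, ``Achieving geometric convergence for distributed optimization over time-varying graphs,'' \emph{SIAM J. Optim.}, vol.~27, no.~4, pp.~2597--2633, 2017.
\bibitem{pushpull} S.~Pu, W.~Shi, J.~Xu, and A.~Nedi\'c, ``Push-pull gradient methods for distributed optimization in networks,'' arXiv:1810.06653.
\bibitem{apd} Z.~Song, L.~Shi, S.~Pu, and M.~Yan, ``Provably accelerated decentralized gradient methods over unbalanced directed graphs,'' arXiv:2107.12065.
\bibitem{xi} C.~Xi, V.~S. Mai, R.~Xin, E.~H. Abed, and U.~A. Khan, ``Linear convergence in optimization over directed graphs with row-stochastic matrices,'' \emph{IEEE Trans. Autom. Control}, vol.~63, no.~10, pp.~3558--3565, 2018.
\bibitem{frost} R.~Xin, C.~Xi, and U.~A. Khan, ``FROST: Fast row-stochastic optimization with uncoordinated step-sizes,'' arXiv:1803.09169.
\bibitem{liang} L.~Liang, X.~Chen, G.~Luo, and K.~Yuan, ``Achieving linear speedup and near-optimal complexity for decentralized optimization over row-stochastic networks,'' in \emph{Proc. ICML}, PMLR 267, pp.~37100--37130, 2025.
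\bibitem{kia} S.~S. Kia, J.~Cort\'es, and S.~Mart\'inez, ``Distributed convex optimization via continuous-time coordination algorithms with discrete-time communication,'' \emph{Automatica}, vol.~55, pp.~254--264, 2015.
\bibitem{lch} M.~Li, G.~Chesi, and Y.~Hong, ``Input-feedforward-passivity-based distributed optimization over jointly connected balanced digraphs,'' arXiv:1905.03468.
\bibitem{lsl} M.~Li, L.~Su, and T.~Liu, ``Distributed optimization with event-triggered communication via input feedforward passivity,'' arXiv:2003.01933.
\bibitem{svl} A.~Sundararajan, B.~Van Scoy, and L.~Lessard, ``Analysis and design of first-order distributed optimization algorithms over time-varying graphs,'' arXiv:1907.05448.
\bibitem{zf} G.~Zames and P.~L. Falb, ``Stability conditions for systems with monotone and slope-restricted nonlinearities,'' \emph{SIAM J. Control}, vol.~6, no.~1, pp.~89--108, 1968.
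\bibitem{lrp} L.~Lessard, B.~Recht, and A.~Packard, ``Analysis and design of optimization algorithms via integral quadratic constraints,'' \emph{SIAM J. Optim.}, vol.~26, no.~1, pp.~57--95, 2016.
\bibitem{mr} A.~Megretski and A.~Rantzer, ``System analysis via integral quadratic constraints,'' \emph{IEEE Trans. Autom. Control}, vol.~42, no.~6, pp.~819--830, 1997.
\bibitem{nesterov} Y.~Nesterov, \emph{Introductory Lectures on Convex Optimization}. Kluwer, 2004.
\end{thebibliography}
\end{document}
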